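\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Am}{\operatorname{Am}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\TDiv}{\operatorname{TDiv}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Lin}{\overline{\operatorname{Pic}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Short proofs of the numerical bounds on Amitsur groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

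\begin{abstract}
The Amitsur group records which invariant line bundles on a variety with
a finite group action cannot be linearized.
Duncan and Sharma showed that it is a quotient of a group defined by
Euler characteristics, that its exponent divides
$\chi(\OO_X)\lcm\{1,\ldots,\dim X+1\}$, and that the first bound is
attained on smooth toric Fano varieties with reductive automorphism group.
We give short proofs of these results, using a determinant, a finite
difference and an average of divisors, respectively.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose a finite group $G$ acts, not necessarily faithfully, on a smooth
projective complex variety $X$ of dimension $n$.
One calls a line bundle \emph{linearizable} when the action lifts to a
fiberwise linear action on its total space.
The linearizable classes form a subgroup $\Lin(X,G)$ of $\Pic(X)^G$, and
the \emph{Amitsur group} is
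\[
\Am(X,G) := \Pic(X)^G/\,\Lin(X,G).
\]
It embeds in the finite group $H^2(G,\CC^\times)$.
See \cite[Appendix~A]{BCDP} for its role in equivariant birational
geometry and \cite{Liedtke} for its arithmetic predecessor.

\medskip

Duncan and Sharma~\cite{DS} approximate this group by means of the Euler
characteristic $\chi$.
Given a finite group $J$ that acts on the group $\Pic(X)$ and preserves
$\chi$, write $\Sigma_J(D)$ for the sum of the distinct classes in the
orbit of $D$.
Their \emph{numerical Amitsur group} is
$\Am^\chi(X,J) := \Pic(X)^J/\Pic^\chi(X,J)$, where
\[
\Pic^\chi(X,J) :=
\left\langle \chi(D)\,\Sigma_J(D) \mid D \in \Pic(X) \right\rangle .
\]
It depends only on the image of $J$ in $\Aut(\Pic(X))$.

Our purpose is to simplify the proofs of their main results.
No statement from \cite{DS} is assumed.
The first result compares the two groups.

\begin{theorem}[cf.~Theorem~\ref{thm:surj}] \label{thm:A}
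The identity map of $\Pic(X)^G$ induces a surjection
$\Am^\chi(X,G) \to \Am(X,G)$.
\end{theorem}

This is \cite[Theorem~1.1]{DS}.
There, one splits a central extension of the stabilizer of $D$, induces a
vector bundle from the stabilizer to $G$, and takes its determinant.
We instead twist $L^{\otimes\chi(L)}$ by a one-dimensional vector space so
that the automorphisms of $L$ act trivially.
The lifts of the elements of $G$ then involve no choices, so they compose
correctly, and a whole orbit is handled at once.

The second result is the uniform bound \cite[Theorem~1.3]{DS}.
Recall that the arithmetic genus $p_a$ satisfies
$\chi(\OO_X)=1+(-1)^np_a$.

\begin{theorem}[cf.~Theorem~\ref{thm:uniform}] \label{thm:B}
The group $\Am(X,G)$ is annihilated by
\[
(1+(-1)^np_a)\lcm\{1,\ldots,n+1\}.
\]
\end{theorem}

The original proof expands $k\chi(kD)$ in the binomial basis, extracts a
system of congruences, and analyzes it one prime at a time
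\cite[3.5--3.8 and~4.1]{DS}.
We replace all of these steps by the single identity~\eqref{eq:main}.

The third result, \cite[Theorem~1.4]{DS}, concerns sharpness.

\begin{theorem}[cf.~Theorem~\ref{thm:sharp}] \label{thm:C}
Suppose that $X$ is toric and Fano and that $\Aut(X)$ is reductive.
Then every subgroup $J$ of the image of $\Aut(X) \to \Aut(\Pic(X))$ is the
image of a finite group $G \subseteq \Aut(X)$ with
$\Am(X,G)=\Am^\chi(X,J)$.
\end{theorem}

We take the same group $G$ as Duncan and Sharma.
They determine its linearizable classes by lifting the action to the Cox
ring and comparing extensions of groups and of their character modules.
We do so by averaging the divisor of one rational section.

The remaining theorem of their introduction asserts finite generation;
it is included as Theorem~\ref{thm:finite}, with no claim of novelty.
The uniform bound and the toric computations have since been applied to
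Fano threefolds in \cite{ShaA,ShaB}, which refer to \cite{DS} for the
proofs. We know of no other proofs of the three theorems above.

Section~\ref{sec:prelims} contains the determinant construction and the
facts we need about polynomials.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:bounds},
Theorem~\ref{thm:A} in Section~\ref{sec:numerical}, and
Theorem~\ref{thm:C} in Section~\ref{sec:toric}.
Section~\ref{sec:examples} gives two brief illustrations.

\section{Preliminaries}
\label{sec:prelims}

We keep $X$ and $n$ as above, and write $\Pic(X)$ additively.

\subsection{Linearizations}

Let $L,L'$ be line bundles on $X$ and let $g \in G$.
A \emph{lift of $g$} is a morphism of total spaces $\varphi : L \to L'$
that restricts to a linear isomorphism $L_x \to L'_{gx}$ for every
$x \in X$.
A lift exists exactly when $[L']=g[L]$.
It is unique up to a scalar, because $H^0(X,\OO_X)=\CC$.
A lift induces isomorphisms $\varphi_i : H^i(X,L) \to H^i(X,L')$.
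These respect composition, and $(c\varphi)_i=c\,\varphi_i$ for
$c \in \CC^\times$.

For an invariant class, the next statement is attributed to A.~Kuznetsov
in \cite[\S 2]{DS}, and its arithmetic counterpart is
\cite[Proposition~7.1.15]{CTS}.
The general case is \cite[Theorem~5.2]{DS}.
Our proof borrows a standard device from the construction of universal
sheaves, where determinants of cohomology are used to cancel the action of
scalars (compare \cite{MR} and \cite[\S 4.6]{HL}).

\begin{proposition} \label{prop:det}
For every $D \in \Pic(X)$, the class $\chi(D)\Sigma_G(D)$ is linearizable.
In particular, $\chi(D)D$ is linearizable if $D \in \Pic(X)^G$.
\end{proposition}

\begin{proof}
For a line bundle $L$, put
\[
\widehat{L} := L^{\otimes\chi(L)} \otimes_{\CC}
\bigotimes_{i=0}^n \bigl(\det H^i(X,L)\bigr)^{\otimes(-1)^{i+1}},
\]
where negative powers are powers of the dual.
This is a line bundle of class $\chi(L)[L]$.
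A lift $\varphi : L \to L'$ of $g$ induces a lift
$\widehat{\varphi} : \widehat{L} \to \widehat{L'}$ of $g$, compatibly with
composition.
Replacing $\varphi$ by $c\varphi$ multiplies $\widehat{\varphi}$ by
$c^{\chi(L)}c^{-\chi(L)}=1$.
Hence $\widehat{\varphi}$ does not depend on which lift of $g$ is used.

Choose line bundles $L_1,\ldots,L_s$ representing the distinct classes in
the orbit of $D$.
For each $g \in G$ and each $j$, we have obtained a distinguished lift
$\widehat{L}_j \to \widehat{L}_{g(j)}$ of $g$, where $[L_{g(j)}]=g[L_j]$.
A lift of $h$ followed by a lift of $g$ is a lift of $gh$, so the
distinguished lifts of $h$ and $g$ compose to that of $gh$.
Their tensor products over $j$, with the factors put back in order,
therefore define an action of $G$ on
$\widehat{L}_1 \otimes \cdots \otimes \widehat{L}_s$.
Since $\chi$ is constant on the orbit, this bundle has class
$\chi(D)\Sigma_G(D)$.
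\end{proof}

\subsection{Numerical polynomials}

By the Hirzebruch--Riemann--Roch theorem, or by Snapper's
theorem~\cite{Kleiman}, the function $\chi(x_1E_1+\cdots+x_qE_q)$ is a
polynomial of degree at most $n$ in $(x_1,\ldots,x_q) \in \ZZ^q$, for any
$E_1,\ldots,E_q \in \Pic(X)$.

The operator $f(x) \mapsto f(x)-f(x+1)$ lowers degrees and kills constants.
Applying it $n+1$ times to a polynomial $f$ of degree at most $n$ gives
the classical relation
\begin{equation} \label{eq:diff}
\sum_{k=0}^{n+1} (-1)^k \binom{n+1}{k} f(x+k) = 0 .
\end{equation}

\section{Upper bounds on the exponent}
\label{sec:bounds}

Set $N := \lcm\{1,\ldots,n+1\}$.

\begin{theorem} \label{thm:uniform}
For every $D \in \Pic(X)^G$, the class $N\chi(\OO_X)D$ is linearizable.
\end{theorem}

\begin{proof}
Apply \eqref{eq:diff} to $f(k)=\chi(kD)$ at $x=0$ and multiply by $ND$:
\begin{equation} \label{eq:main}
N\chi(\OO_X)\,D =
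\sum_{k=1}^{n+1} (-1)^{k-1}\binom{n+1}{k}\frac{N}{k}
\cdot \bigl(\chi(kD)\,kD\bigr).
\end{equation}
Each $N/k$ is an integer, and each $\chi(kD)\,kD$ is linearizable by
Proposition~\ref{prop:det}.
\end{proof}

\begin{remark}
The right side of \eqref{eq:main} lies in $\Pic^\chi(X,J)$ whenever
$D \in \Pic(X)^J$. So $N\chi(\OO_X)$ also annihilates $\Am^\chi(X,J)$,
whether or not $J$ acts on $X$.
\end{remark}

\begin{remark}
The same argument gives a stronger bound, which can be useful when
$\chi(\OO_X)=0$: the exponent $m$ of $\Am(X,G)$ divides $N\chi(E)$ for
\emph{every} $E \in \Pic(X)^G$.
Indeed, choose a surjection $\psi : \Pic(X)^G \to \ZZ/m\ZZ$ that factors
through the finite group $\Am(X,G)$, and a class $D$ with $\psi(D)=1$.
Write $E=E_0+eD$ with $e \in \ZZ$ and $\psi(E_0)=0$, and put
$f(k)=\chi(E_0+kD)$.
Proposition~\ref{prop:det} gives $m \mid kf(k)$, so $m \mid Nf(k)$ for
$1 \le k \le n+1$.
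The first and last coefficients in \eqref{eq:diff} are $\pm 1$, so this
divisibility propagates to all integers $k$, including $k=e$.
\end{remark}

\section{Numerical Amitsur group}
\label{sec:numerical}

\begin{theorem} \label{thm:surj}
We have $\Pic^\chi(X,G) \subseteq \Lin(X,G)$.
Consequently, $\Am(X,G)$ is canonically a quotient of $\Am^\chi(X,G)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:det} linearizes each generator of $\Pic^\chi(X,G)$.
\end{proof}

For completeness, we also prove \cite[Theorem~1.2]{DS}.

\begin{theorem} \label{thm:finite}
When $\Pic(X)$ is finitely generated, finitely many of the classes
$\chi(D)\Sigma_J(D)$ suffice to generate $\Pic^\chi(X,J)$.
\end{theorem}

\begin{proof}
The subgroup $\Pic^\chi(X,J)$ of $\Pic(X)$ has a finite set of generators,
and each of them is a combination of finitely many such classes.
\end{proof}

\begin{remark}
An explicit set of generators comes from the interpolation argument of
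\cite[Theorem~5.4]{DS}, which runs as follows.
For each subgroup $H \subseteq J$, choose generators $E_1,\ldots,E_q$ of
$\Pic(X)^H$. Let $S_H$ consist of the sums $\sum a_jE_j$ with integers
$a_j \ge 0$ and $\sum a_j \le n+1$.
For $D=\sum x_jE_j$, put
\[
F_H(D) := \chi(D)\sum_{g \in J/H} gD
= \sum_{j=1}^q x_j\chi(D) \sum_{g \in J/H} gE_j .
\]
The polynomials $x_j\chi(D)$ have degree at most $n+1$, so Newton's forward
difference formula writes $F_H(D)$ as an integral combination of the
$F_H(E)$ with $E \in S_H$.
Each $F_H(E)$ is a multiple of $\chi(E)\Sigma_J(E)$, while
$F_H(D)=\chi(D)\Sigma_J(D)$ if $H$ is the stabilizer of $D$.
Thus the classes in $\bigcup_H S_H$ suffice.
\end{remark}

\section{Toric varieties}
\label{sec:toric}

Now assume that $X$ is toric, with torus $T$, character lattice $M$ and
fan $\Sigma$. We use the following standard facts from \cite{CLS}.
The units on $T$ are the functions $ct^m$ with $c \in \CC^\times$ and
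$m \in M$.
The components $D_1,\ldots,D_r$ of $X \setminus T$ are smooth and form a
basis of the group $\TDiv(X)$ of $T$-invariant divisors.
The map $m \mapsto \divi(t^m)$ gives an exact sequence
\[
0 \to M \to \TDiv(X) \to \Pic(X) \to 0 .
\]
For $D \in \TDiv(X)$, the characters $t^m$ with $D+\divi(t^m) \ge 0$ form a
basis of $H^0(X,\OO_X(D))$. Thus $h^0(D)$ counts the effective
$T$-invariant divisors in the class of $D$.

Call $m \in M$ a \emph{root} if the divisor of poles of $t^m$ equals one of
the $D_i$.
We need two parts of Demazure's description of $\Aut(X)$
(see \cite{Demazure}, \cite[\S 4]{Cox} and \cite{Nill}):
\begin{enumerate}
\item \label{it:gen}
$\Aut(X)$ is generated by the finite group $\Aut(\Sigma)$ and the identity
component, and the latter acts trivially on $\Pic(X)$;
\item \label{it:red}
$\Aut(X)$ is reductive if and only if the negative of every root is a root.
\end{enumerate}

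Fix a subgroup $J$ of the image of $\Aut(X)$ in $\Aut(\Pic(X))$, and let
$W$ be its preimage in $\Aut(\Sigma)$. By \ref{it:gen}, $W$ maps onto $J$.
Let $n_i$ be the number of indices $j$ with $[D_j]=[D_i]$.
Following \cite{DS}, put
\[
\Pic^T(X,J) := \langle n_i\Sigma_J([D_i]) \mid 1 \le i \le r \rangle .
\]
We first check the description of this group given in
\cite[Lemma~6.3]{DS}.

\begin{lemma} \label{lem:orbits}
The image of $\TDiv(X)^W$ in $\Pic(X)$ is $\Pic^T(X,J)$.
\end{lemma}

\begin{proof}
The effective $T$-invariant real divisors in a fixed ample class form a
lattice polytope with normal fan $\Sigma$, whose $i$th facet is the locus
where the coefficient of $D_i$ vanishes.
A permutation of the $D_i$ that preserves their classes is an affine
lattice automorphism of this polytope.
It is therefore induced by an element of $\Aut(\Sigma)$, which acts
trivially on $\Pic(X)$ and so lies in $W$.

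It follows that the $W$-orbit of $D_i$ consists of all $D_j$ with class in
$J\cdot[D_i]$, and that each such class contains $n_i$ of them.
The orbit sum thus has class $n_i\Sigma_J([D_i])$, and the orbit sums
generate $\TDiv(X)^W$.
\end{proof}

The main step is the following version of \cite[Proposition~6.5]{DS}.
The average in its proof is the usual one that shows that $|W|$ kills
$H^1(W,M)$, a fact on which the original proof also relies.

\begin{proposition} \label{prop:average}
Let $w=|W|$, let $H=\{h \in T \mid h^w=1\}$, and let
$G=H \rtimes W \subseteq \Aut(X)$.
Then $G$ has image $J$ in $\Aut(\Pic(X))$, and $\Lin(X,G)=\Pic^T(X,J)$.
\end{proposition}

\begin{proof}
The group $H$ preserves each $D_i$.
Hence $G$ has image $J$, and every divisor in $\TDiv(X)^W$ is
$G$-invariant, so that its line bundle is linearized by the action on
rational functions.
By Lemma~\ref{lem:orbits}, it remains to represent an arbitrary
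$G$-linearized line bundle $L$ by a divisor in $\TDiv(X)^W$.

Choose a nonzero rational section $s$ of $L$ with $\divi(s) \in \TDiv(X)$.
Since $H$ preserves this divisor, $s$ is an eigenvector for $H$.
Restriction of characters identifies the character group of $H$ with
$M/wM$. After multiplying $s$ by a suitable $t^m$, we may therefore assume
that $s$ is $H$-invariant. Put $D=\divi(s)$.

For $\sigma \in W$, the section $\sigma s$ is also $H$-invariant, since $H$
is normal in $G$.
So $\sigma s/s$ is an $H$-invariant unit on $T$, that is, a constant times
$t^{wm_\sigma}$ for some $m_\sigma \in M$.
Thus $\sigma D=D+w\divi(t^{m_\sigma})$, and
\[
\frac{1}{w}\sum_{\sigma \in W} \sigma D
= D+\sum_{\sigma \in W} \divi(t^{m_\sigma}).
\]
The left side is $W$-invariant. The right side lies in $\TDiv(X)$ and
represents~$L$.
\end{proof}

As in \cite[Proposition~6.6]{DS}, the hypotheses of Theorem~\ref{thm:C}
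serve only to compute $\chi(D_i)$. Kodaira vanishing is enough for this.

\begin{theorem} \label{thm:sharp}
If $X$ is Fano and $\Aut(X)$ is reductive, then the group $G$ of
Proposition~\ref{prop:average} satisfies
\[
\Pic^T(X,J)=\Pic^\chi(X,J)=\Lin(X,G).
\]
In particular, $\Am^\chi(X,J)=\Am(X,G)$.
\end{theorem}

\begin{proof}
Consider the exact sequence
\[
0 \to \OO_X \to \OO_X(D_i) \to \OO_{D_i}(D_i) \to 0 .
\]
The outer terms are $\omega_X \otimes \omega_X^{-1}$ and, by adjunction,
$\omega_{D_i} \otimes \omega_X^{-1}|_{D_i}$.
As $\omega_X^{-1}$ is ample, neither has higher cohomology, by Kodaira
vanishing. Hence $\chi(D_i)=h^0(D_i)$.

Suppose $E=D_i+\divi(t^m)$ is effective and $m \ne 0$.
The nonconstant function $t^m$ must have a pole, so its divisor of poles is
$D_i$ and its divisor of zeros is $E$.
Thus $m$ is a root. By \ref{it:red}, so is $-m$, which means that $E$ is
one of the $D_j$.
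Therefore $\chi(D_i)=h^0(D_i)=n_i$.
Together with Theorem~\ref{thm:surj} and Proposition~\ref{prop:average},
this gives
\[
\Pic^T(X,J) \subseteq \Pic^\chi(X,J) \subseteq \Lin(X,G) = \Pic^T(X,J).
\qedhere
\]
\end{proof}

\begin{remark}
Without the Fano and reductivity hypotheses, \cite[Theorem~6.4]{DS} gives
$\Pic^T(X,J) \subseteq \Lin(X,G)$ for every finite $G$ with image $J$.
We did not need this, but it follows from the same determinant
construction.
Let $V(L)$ be the quotient of $H^0(X,L)$ by the span of the sections whose
divisor is a sum of two nonzero effective divisors.
Such a section is a product of sections of two nontrivial line bundles.
Expanding both factors in bases of characters shows that $V(L)$ has a basis
indexed by the $D_j$ of class $[L]$.
Lifts act on the spaces $V(L)$ compatibly with composition, and scalars
act as scalars.
The proof of Proposition~\ref{prop:det}, with
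$\widehat{L}=L^{\otimes \dim V(L)} \otimes (\det V(L))^{-1}$, therefore
linearizes $n_i\Sigma_J([D_i])$.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{Surfaces and threefolds}

For $D \in \Pic(X)^G$, write $R_k$ for the linearizable class
$\chi(kD)\,kD$. In dimensions $2$ and $3$, the identity \eqref{eq:main}
reads
\begin{align*}
6\chi(\OO_X)D &= 18R_1-9R_2+2R_3,\\
12\chi(\OO_X)D &= 48R_1-36R_2+16R_3-3R_4 .
\end{align*}
For the class of a line in $\mathbb{P}^2$, the first is
$6=18\cdot 3-9\cdot 12+2\cdot 30$.

\subsection{Projective spaces}

For $X=\mathbb{P}^n$ we have $J=1$ and $W=S_{n+1}$, and $\TDiv(X)^W$ is
generated by the sum of the coordinate hyperplanes.
Proposition~\ref{prop:average} gives a finite group $G$ with
$\Am(\mathbb{P}^n,G) \cong \ZZ/(n+1)\ZZ$.
For $n=1$, it is the Klein four-group generated by $t \mapsto -t$ and
$t \mapsto t^{-1}$.

\begin{thebibliography}{BCDP23}

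\bibitem[BCDP23]{BCDP}
J.~Blanc, I.~Cheltsov, A.~Duncan, and Yu.~Prokhorov.
\newblock Finite quasisimple groups acting on rationally connected
threefolds.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 174(3):531--568, 2023.

\bibitem[CLS11]{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck.
\newblock {\em Toric Varieties}.
\newblock Graduate Studies in Mathematics 124, American Mathematical
Society, 2011.

\bibitem[Cox95]{Cox}
D.~A. Cox.
\newblock The homogeneous coordinate ring of a toric variety.
\newblock {\em J. Algebraic Geom.}, 4(1):17--50, 1995.

\bibitem[CS21]{CTS}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov.
\newblock {\em The Brauer--Grothendieck Group}.
\newblock Springer, 2021.

\bibitem[Dem70]{Demazure}
M.~Demazure.
\newblock Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 3:507--588, 1970.

\bibitem[DS25]{DS}
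A.~Duncan and S.~Sharma.
\newblock The numerical Amitsur group.
\newblock arXiv:2505.23957, 2025.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn.
\newblock {\em The Geometry of Moduli Spaces of Sheaves}.
\newblock Second edition, Cambridge University Press, 2010.

\bibitem[Kle66]{Kleiman}
S.~L. Kleiman.
\newblock Toward a numerical theory of ampleness.
\newblock {\em Ann. of Math.}, 84(3):293--344, 1966.

\bibitem[Lie17]{Liedtke}
C.~Liedtke.
\newblock Morphisms to Brauer--Severi varieties, with applications to del
Pezzo surfaces.
\newblock In {\em Geometry over Nonclosed Fields}, pages 157--196.
Springer, 2017.

\bibitem[MR85]{MR}
N.~Mestrano and S.~Ramanan.
\newblock Poincar\'e bundles for families of curves.
\newblock {\em J. Reine Angew. Math.}, 362:169--178, 1985.

\bibitem[Nil06]{Nill}
B.~Nill.
\newblock Complete toric varieties with reductive automorphism group.
\newblock {\em Math. Z.}, 252(4):767--786, 2006.

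\bibitem[Sha26a]{ShaA}
S.~Sharma.
\newblock Amitsur groups of primitive Fano threefolds.
\newblock arXiv:2606.24838, 2026.

\bibitem[Sha26b]{ShaB}
S.~Sharma.
\newblock Amitsur groups of imprimitive Fano threefolds.
\newblock arXiv:2610.38963, 2026.

\end{thebibliography}

\end{document}
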